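# The non-archimedean Hodge filtration via finite filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a morphism $f\colon X\to Y$ of derived $k$-analytic stacks, António attaches a degeneration of the formal completion $Y^\wedge_X$ to the completed shifted tangent bundle, exhausted by infinitesimal neighbourhoods $X^{(n)}$. He deduces that functions on $Y^\wedge_X$ compute Hodge-completed derived de Rham cohomology. We give a short proof of these results by evaluating $f$ on affinoid spaces that carry a finite filtration. On such spaces the deformation and the $X^{(n)}$ are given by global formulas, and a single lemma on graded algebras computes their functions.

## 1. Introduction

### 1.1. Background

In characteristic zero there are two classical ways to define the de Rham cohomology of a singular variety. Illusie [Il] replaces differential forms by derived exterior powers of the cotangent complex and completes along the Hodge filtration. Hartshorne [Har] embeds the variety in a smooth one and completes along the embedding. Bhatt [Bh1] proved that the two agree.

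Gaitsgory and Rozenblyum [GR, Chapter 9] gave the Hodge filtration a geometric form. They deform the formal completion of any morphism to its normal bundle, and they build the deformation inductively from infinitesimal neighbourhoods. António [An] carried this picture over to derived non-archimedean geometry.

### 1.2. Main results

Let $k$ be a non-archimedean field of characteristic zero. Let $f\colon X\to Y$ be a morphism of locally geometric derived $k$-analytic stacks. Put
$$E=\mathbb L^{\rm an}_{X/Y}[-1],\qquad Y^\wedge_X(S)=Y(S)\times_{Y(S_{\rm red})}X(S_{\rm red}).$$
The following statements cover Theorems 1.1 and 1.2 of [An] and the more detailed theorem that concludes that paper.

**Theorem 1.1.** *There is a natural equivalence of derived $k$-algebras* $\mathrm{dR}^{\rm an}_{X/Y}\simeq\Gamma(Y^\wedge_X,\mathcal O)$.

**Theorem 1.2.** *There is a sequence of stacks, natural in $f$,*
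$$X\times\mathbf A^1=X^{(0)}\to X^{(1)}\to\cdots\to D\to Y\times\mathbf A^1$$
*with the following properties.*

1. *The fibre $D_0$ is the completion $\mathbf T^{\rm an}_{X/Y}[1]^\wedge$ along the zero section. For $\lambda\ne0$ the fibre $D_\lambda$ is $Y^\wedge_X$.*
2. *The sequence is left-lax equivariant for the multiplicative monoid $\mathbf A^1$.*
3. *All its morphisms admit a deformation theory, and $\operatorname{colim}_nX^{(n)}\simeq D$ in nilcomplete stacks.*
4. *We have $\Gamma(D_0,\mathcal O)\simeq\prod_w\Gamma(X,\operatorname{Sym}^wE)$, and restriction to $X^{(n)}_0$ is the projection onto the factors $w\le n$. The fibres $\mathrm{Fil}^{n+1}$ of $\Gamma(Y^\wedge_X,\mathcal O)\to\Gamma(X^{(n)}_1,\mathcal O)$ form a complete multiplicative filtration, the Hodge filtration, with graded pieces $\Gamma(X,\operatorname{Sym}^wE)$.*
5. *Let $f$ be a closed immersion of derived analytic spaces. Then $X^{(n)}$ is a derived analytic space, and $\mathbb L^{\rm an}_{X^{(n)}/Y}$ has a canonical decreasing filtration starting in degree $n$, with $n$-th graded piece $(\operatorname{Sym}^{n+1}E)[1]$. The morphism $X^{(n)}\to X^{(n+1)}$ is the square-zero extension given by*
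$$\mathbb L^{\rm an}_{X^{(n)}}\to\mathbb L^{\rm an}_{X^{(n)}/Y}\to(\operatorname{Sym}^{n+1}E)[1].$$
*The last term is pulled back to $X\times\mathbf A^1$ and pushed forward to $X^{(n)}$.*
6. *Let $f$ be a locally complete intersection closed immersion of derived affinoids. Put $B=\mathcal O(Y)$ and $I=\operatorname{fib}(B\to\mathcal O(X))$. Then $\Gamma(Y^\wedge_X,\mathcal O)\simeq B^\wedge_I$, and the Hodge filtration is the $I$-adic filtration.*

**Remark 1.3.** Three points in the wording of [An] need care.

(a) There $\mathrm{dR}^{\rm an}_{X/Y}$ is written $\operatorname{Sym}(E)^\wedge$, with the de Rham differential left implicit. Without the differential, Theorem 1.1 fails for a disc over a point. We state the requirement in Definition 3.10 and prove the theorem for every construction that satisfies it.

(b) The colimit in (3) must be formed in nilcomplete stacks, that is, tested on bounded affinoids. In the category of all stacks the assertion is false. Indeed, let $X$ be the point of $Y=\operatorname{Sp}k[u]$, with $u$ of homological degree $2$. Then $Y^\wedge_X=Y$, and (5) forces each $X^{(n)}_1$ to have bounded structure sheaf. Since $u$ is not nilpotent, $\mathrm{id}_Y$ factors through no $X^{(n)}_1$, even locally.

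(c) In (6) the morphism is a closed immersion, as in the proof in [An]. Otherwise $I$ is not an ideal.

The proof rests on one observation. If $S$ is an affinoid with a finite filtration $F$ of $\mathcal O(S)$, then $T=\operatorname{Sp}\operatorname{gr}^0F\to S$ is a nilpotent thickening, and we can set
$$\mathcal D(S,F)=Y(S)\times_{Y(T)}X(T).$$
Functions on *any* functor of pairs $(S,F)$ carry a complete filtration, and *any* such functor spreads out over $\mathbf A^1$ by the Rees construction. For $\mathcal D$ these give the Hodge filtration and $D$.

### 1.3. Relation with other works

The proof in [An] first develops analytic formal moduli problems, nil-descent, formal groupoids and Serre duality. It then transports [GR, Chapter 9] by Noetherian approximation and analytification of mapping stacks, and glues. We use none of these tools, and our proofs rely on no result of [An], [GR] or [Bh1].

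Short constructions of the deformation alone are known. Hekking–Khan–Rydh [HKR] use Weil restriction, and they also construct infinitesimal neighbourhoods of closed immersions. Analytic versions of their deformation appear in [BH] and [So]. The formula in Proposition 3.2 is that of Simpson's filtered de Rham stack [Si], in the form used in [Bh2], [RC] and [ALRS]. Guo [Guo] compares derived de Rham and infinitesimal cohomology for ordinary $p$-adic rigid spaces.

The universal property in §2.2 is due to Raksit [Ra] and Antieau [Ant]. Proposition 2.7 is close to Monier's computation of graded functions on linear stacks [Mo]. Its proof uses Čech conerves in the spirit of [Bh1]. Filtered algebras are also central to the deformation theory of [BMN].

What we add is the use of finitely filtered test spaces and a closed formula for $X^{(n)}$ when $f$ is arbitrary. The only earlier construction we know in that generality is the inductive one of [GR].

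### 1.4. Organization of the paper

Section 2 sets up filtered affinoids and does not involve $f$. Section 3 constructs $D$ and the $X^{(n)}$, verifies their deformation theory, treats closed immersions, and compares with de Rham cohomology.

### 1.5. Notations and conventions

We use the derived analytic geometry of Porta and Yu. "Affinoid" means derived $k$-affinoid, and "stack" means hypercomplete étale sheaf. Algebras are commutative and not necessarily connective. Tensor products and quotients are derived, and indexing is homological. The symbol $\mathbb L$ denotes the analytic cotangent complex for spaces and the algebraic one for algebras.

Let $\mathcal C$ be the category of affinoids $S$ whose algebra of functions $\mathcal O(S)$ is bounded. Nilcomplete stacks are the same as stacks on $\mathcal C$, through $W(S)=\lim_dW(\mathrm t_{\le d}S)$. Their functions can be computed on $\mathcal C$, because $\mathcal O$ is nilcomplete. We therefore work on $\mathcal C$ throughout.

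For $W$ over $\mathbf A^1$, write $W(S,t)$ for the fibre of $W(S)$ over $t\in\mathcal O(S)$. A *left-lax action* is a coherently unital and associative system of maps $W(S,at)\to W(S,t)$.

A morphism of nilcomplete, infinitesimally cartesian stacks *admits a deformation theory* if its functors of derivations into bounded coherent modules are pro-corepresentable, compatibly with pullback.

## 2. Filtered affinoid spaces

### 2.1. Preliminaries

We use three foundational facts.

**(P1)** The algebra $\mathcal O(S)$ is Noetherian, and global sections identify $\mathrm{Coh}^+(S)$ with almost perfect $\mathcal O(S)$-modules [PY3, Theorem 3.1].

**(P2)** Call a connective $\mathcal O(S)$-algebra $B$ *finite* if it is almost perfect as a module. There is then a finite morphism $\operatorname{Sp}B\to S$ with algebra of functions $B$ and
$$\operatorname{Map}_S(U,\operatorname{Sp}B)=\operatorname{Map}_{\mathcal O(S)}(B,\mathcal O(U)).$$
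Every finite morphism has this form. In particular, analytic and algebraic cotangent complexes agree for finite morphisms.

This is relative analytification [PY4, §6] in the finite case, and we recall the reason. For $B=\mathcal O(S)[x]/(p)$ with $p$ monic, take the zero locus of $p$. A general $B$ arises from finitely many such steps by attaching finitely many cells in each positive dimension. Each attachment is a pullback along a closed immersion, whose functions are the algebraic tensor product [PY1, Proposition 3.17], and the truncations stabilize. For $S'\to S$ finite, $S'\to\operatorname{Sp}\mathcal O(S')$ is an equivalence by (P1).

**(P3)** Locally geometric stacks are nilcomplete, infinitesimally cartesian, and have almost perfect cotangent complexes [PY2, Theorem 1.1 and §7]. Thus, for $M$ connective and coherent and $S[M]=\operatorname{Sp}(\mathcal O(S)\oplus M)$,
$$Y(S)\times_{Y(S[M])}X(S[M])\simeq\{x\in X(S),\ x^*\mathbb L_{X/Y}\to M\}.\tag{2.1}$$

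**Definition 2.1.** A *nil-immersion* is a closed immersion that is an isomorphism on reduced spaces. A *nil-square* is a commutative square of nil-immersions $S_0\to S_i\to S$ ($i=1,2$) in $\mathcal C$ with $\mathcal O(S)=\mathcal O(S_1)\times_{\mathcal O(S_0)}\mathcal O(S_2)$. A presheaf is *cohesive* if it sends nil-squares to pullback squares.

The squares that define square-zero extensions are nil-squares, so cohesive presheaves are infinitesimally cartesian.

Every nil-immersion in $\mathcal C$ is a finite composite of square-zero extensions by modules pushed forward from the reduced space. To see this, repeatedly split off the lowest homotopy module of the ideal modulo the nilradical.

**Lemma 2.2.** *A locally geometric stack $X$ is cohesive.*

*Proof.* We may assume that $S_0\to S_1$ is a square-zero extension by $M$. Then $S_2\to S$ is one by $g_*M$, where $g\colon S_0\to S_2$. Extensions of $x\in X(S_2)$ to $S$ are null-homotopies of a map $x^*\mathbb L_X\to g_*M[1]$. Extensions of $xg$ to $S_1$ are null-homotopies of the adjoint map. ∎

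### 2.2. Filtered algebras

A filtered object is a diagram $F^0\leftarrow F^1\leftarrow\cdots$. Graded objects have weights $w\ge0$. Both carry the Day tensor product, and the functors $F^0$ and $\operatorname{gr}$ are symmetric monoidal and preserve colimits. Write $M(w)$ for $M$ placed in positions $0,\dots,w$ with identity transitions. An unfiltered object $M$ is regarded as $M(0)$. Connectivity and truncation are termwise.

We say that $F$ has *length $\le n$* if $F^w=0$ for $w>n$. The universal quotient $F^{\le n}$ of length $\le n$ has terms $F^w/F^{n+1}$ for $w\le n$, and it is an algebra if $F$ is. A *gr-equivalence* is a map that is an equivalence on $\operatorname{gr}$. It induces an equivalence on each $F^{\le n}$, hence on maps into algebras of finite length.

The right adjoint $G\mapsto G^\natural$ of $\operatorname{gr}$ equips a graded object with zero transition maps. For a graded algebra $G$,
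$$\operatorname{gr}^0(G^\natural)\simeq G^0\oplus G^1[1]\tag{2.2}$$
is the split square-zero extension. Indeed, the left side is a limit-preserving functor of the $G^0$-module $G^1$, with values in augmented $G^0$-algebras. It therefore factors through the stabilization of that category, which is the category of $G^0$-modules [HA, §7.3.4].

**Construction 2.3** ([Ra], [Ant]). Let $P\to Q$ be a map of algebras in $k$-modules, in graded modules, or in filtered modules. Let $H(Q/P)$ be the initial filtered $P$-algebra $H$ in that category equipped with a $P$-algebra map $Q\to\operatorname{gr}^0H$. It exists by the adjoint functor theorem. Put
$$N_n(Q/P)=H^0/H^{n+1}.$$

By the universal property, $H$ commutes with colimits in the arrow $P\to Q$. Both $H$ and $N_n$ commute with base change in $P$, and with colimit-preserving symmetric monoidal functors such as $\operatorname{gr}$.

**Lemma 2.4.**

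1. *We have $\operatorname{gr}H(Q/P)\simeq\operatorname{Sym}_Q(\mathbb L_{Q/P}[-1])$, with generators in weight $1$. In particular $N_0(Q/P)=Q$.*
2. *For the augmentation $P=\operatorname{Sym}_QM\to Q$ we have $H=\operatorname{Sym}_Q(M(1))$, so $N_n=\operatorname{Sym}^{\le n}_QM$.*
3. *For connective $k$-algebras, $H(Q/P)$ is Illusie's Hodge-filtered derived de Rham complex.*

*Proof.* (1) By (2.2), a map $\operatorname{gr}H\to G$ is a $P$-algebra map $Q\to G^0\oplus G^1[1]$. This is a map $Q\to G^0$ together with a map $\mathbb L_{Q/P}[-1]\to G^1$.

(2) A $P$-algebra map $Q\to\operatorname{gr}^0F$ is a null-homotopy of $M\to\operatorname{gr}^0F$, that is, a lift of $M\to F^0$ to $F^1$.

(3) The filtered complex $(k\,x\to k\,dx)$, with $dx$ in filtration degree $1$, corepresents $\operatorname{gr}^0$. Its symmetric algebra is the de Rham complex of $k[x]$. This proves the claim for polynomial $P$-algebras, and both sides preserve sifted colimits. ∎

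### 2.3. Functions on filtered prestacks

**Definition 2.5.** A *filtered affinoid* is a pair $(S,F)$, where $S\in\mathcal C$ and $F$ is a filtered algebra of finite length with $F^0=\mathcal O(S)$. Its terms are required to be connective, bounded and coherent. A morphism $(S',F')\to(S,F)$ is a map $S'\to S$ with a compatible map $F\to F'$. *Graded affinoids* $(T,G)$ are defined in the same way. Presheaves on these two categories are called *filtered* and *graded prestacks*.

A presheaf $X$ on $\mathcal C$ gives a filtered prestack $(S,F)\mapsto X(S)$, still written $X$. For a filtered prestack $Z$, put
$$\mathcal O(Z)=\lim_{(S,F)\to Z}F,\qquad Z^{\rm gr}(T,G)=Z(T,G^\natural).$$
The filtered algebra $\mathcal O(Z)$ is complete, being a limit of complete ones. The same limit formula defines a graded algebra of functions on a graded prestack.

**Lemma 2.6.** *The functor $Z\mapsto Z^{\rm gr}$ sends $(S,F)$ to $(\operatorname{Sp}\operatorname{gr}^0F,\operatorname{gr}F)$. Moreover $\operatorname{gr}\mathcal O(Z)\simeq\mathcal O(Z^{\rm gr})$.*

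*Proof.* The first claim is the adjunction between $\operatorname{gr}$ and $\natural$, together with (P2). It gives the second claim for representable $Z$, and both sides send colimits in $Z$ to limits. ∎

Let $X$ be a presheaf on $\mathcal C$. Let $\mathcal A$ be a graded $\mathcal O_X$-algebra with $\mathcal A^0=\mathcal O_X$ and each $\mathcal A^w$ almost perfect, not necessarily connective. Define
$$(\operatorname{Spec}_X\mathcal A)(T,G)=\{x\in X(T),\ x^*\mathcal A\to G\text{ a map of graded }\mathcal O(T)\text{-algebras}\}.$$

**Proposition 2.7.** *The map $\Gamma(X,\mathcal A^m)\to\mathcal O(\operatorname{Spec}_X\mathcal A)^m$ is an equivalence for every $m$.*

*Proof.* Both sides send colimits in $X$ to limits. So let $X\in\mathcal C$, put $B=\mathcal O(X)$, and fix $m$.

Suppose first that $\mathcal A$ is connective in weights $\le m$. The right side is $\lim_d\lim_{(T,G)}\tau_{\le d}G^m$. The functor $(T,G)\mapsto(\mathrm t_{\le d}T,\tau_{\le d}G^{\le m})$ is right adjoint to the inclusion of the $d$-truncated objects with weights $\le m$, and it does not change $\tau_{\le d}G^m$. So the inner limit may be computed on this subcategory. There $\operatorname{Spec}\mathcal A$ is represented by $(\mathrm t_{\le d}X,\tau_{\le d}\mathcal A^{\le m})$. We obtain $\lim_d\tau_{\le d}\mathcal A^m=\mathcal A^m$.

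Otherwise, let $w\le m$ be the least weight in which $\mathcal A$ is not connective, and let $-e<0$ be the lowest degree of $\mathcal A^w$. We use descending induction on $w$ and, for fixed $w$, induction on $e$. Choose $V=B^r[-e]\to\mathcal A^w$ surjective on $\pi_{-e}$, with $V$ in weight $w$. Put $\mathcal A'=\mathcal A\otimes_{\operatorname{Sym}V}B$. The Čech conerve of $\mathcal A\to\mathcal A'$ has terms
$$\mathcal A_p=\mathcal A'\otimes_B\operatorname{Sym}(V[1])^{\otimes p}.$$
They agree with $\mathcal A$ in weights $<w$ and are $(1-e)$-connective in weight $w$. So the claim holds for them.

The map $\operatorname{Spec}\mathcal A'\to\operatorname{Spec}\mathcal A$ is objectwise surjective, since every map from $V$ to a connective module is null. Hence $\operatorname{Spec}\mathcal A$ is the colimit of the $\operatorname{Spec}\mathcal A_p$, and
$$\mathcal O(\operatorname{Spec}\mathcal A)^m=\operatorname{Tot}\mathcal A_\bullet^m.$$
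The fibre of $\mathcal A\to\operatorname{Tot}_p\mathcal A_\bullet$ is the $(p+1)$-st tensor power over $\mathcal A$ of $\operatorname{fib}(\mathcal A\to\mathcal A')$. It lies in weights $>p$. Thus $\operatorname{Tot}\mathcal A^m_\bullet=\mathcal A^m$. ∎

### 2.4. Spreading out over the affine line

Let $z$ be the coordinate on $\mathbf A^1$. The symmetric monoidal functor
$$\operatorname{Rees}(F)=\bigoplus_{w\in\mathbb Z}F^{\max(w,0)}z^{-w}$$
takes values in $k[z]$-modules. Its fibre at $1$ is $F^0$ and its fibre at $0$ is $\bigoplus_w\operatorname{gr}^wF$. Its right adjoint sends a module $M$, on which $z$ acts by $t$, to
$$t^\bullet M=(M\xleftarrow{t}M\xleftarrow{t}\cdots).$$

**Construction 2.8.** Let $Z\mapsto|Z|$ be the colimit-preserving functor from filtered prestacks to presheaves over $\mathbf A^1$ determined by
$$|(S_0,F_0)|(S,t)=\{S\to S_0\text{ with a compatible map }F_0\to t^\bullet\mathcal O(S)\}.$$
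By (P2), $|(S_0,F_0)|$ is the space $\operatorname{Sp}\operatorname{Rees}(F_0)$, which is finite over $S_0\times\mathbf A^1$.

The inclusions of ideals $(at)^w\subset(t)^w$ in polynomial rings give, by base change, coherently unital and associative maps $(at)^\bullet\mathcal O(S)\to t^\bullet\mathcal O(S)$. So $|Z|$ has a left-lax action, naturally in $Z$.

Fix $(S,t)$. Put $A=\mathcal O(S)$, $\bar A=\mathcal O(S_{\rm red})$ and $\mathfrak n=\operatorname{fib}(A\to\bar A)$. Let $\mathrm{Fil}(S,t)$ be the category of filtrations $F$ of $A$ as in Definition 2.5, equipped with an $A$-algebra map $F\to t^\bullet A$. Elements of positive filtration degree are nilpotent, so this map factors uniquely through
$$\widehat F=t^\bullet A\times_{t^\bullet\bar A}\bar A=(A\xleftarrow{t}\mathfrak n\xleftarrow{t}\mathfrak n\xleftarrow{t}\cdots).$$

**Lemma 2.9.** *Suppose that $A$ is $d$-truncated.*

1. *The category $\mathrm{Fil}(S,t)$ is filtered. Its $d$-truncated objects form a cofinal subcategory $\mathrm{Fil}_d(S,t)$ with finite colimits.*
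2. *Let $P$ be a connective filtered algebra of finite length whose terms are almost perfect over $P^0$. Then $\operatorname{colim}_F\operatorname{Map}(P,F)\simeq\operatorname{Map}(P,t^\bullet A)$.*
3. *We have $\operatorname{colim}_FF\simeq\widehat F$.*

*Proof.* (1) The initial object of $\mathrm{Fil}_d$ is $A$, and pushouts are $\tau_{\le d}(F'\otimes_FF'')$. This algebra has finite length and coherent terms, because it depends only on a finite skeleton of the bar construction. The inclusion of $\mathrm{Fil}_d$ has the left adjoint $\tau_{\le d}$, so it is cofinal. Finally, $\mathrm{Fil}$ is the increasing union of the $\mathrm{Fil}_d$.

(2) The fibre over a map $P\to t^\bullet A$ is the colimit of the functor on $\mathrm{Fil}_d$ corepresented by $\tau_{\le d}(P\otimes_{P^0}A)$. It is therefore contractible.

(3) Fix $w\ge1$. Let $P_r=k[x]/(x^r)$, with $x$ in filtration degree $w$. A map $P_r\to F$ is a point $a$ of $F^w$ with a null-homotopy of $a^r\in F^{rw}$. Passing from $r$ to $r+1$ multiplies the null-homotopy by $a$. Hence, for $F$ of finite length,
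$$\operatorname{colim}_r\operatorname{Map}(P_r,F)=\Omega^\infty F^w,\qquad\operatorname{colim}_r\operatorname{Map}(P_r,t^\bullet A)=\Omega^\infty\mathfrak n.\tag{2.3}$$
For the second formula, the colimit of the spaces of null-homotopies is contractible if $a$ is nilpotent and empty otherwise. Now apply (2) to the $P_r$. ∎

**Proposition 2.10.** *For every filtered prestack $Z$,*
$$|Z|(S,t)\simeq\operatorname*{colim}_{F\in\mathrm{Fil}(S,t)}Z(S,F),$$
$$\Gamma(|Z|_1,\mathcal O)\simeq\mathcal O(Z)^0,\qquad\Gamma(|Z|_0,\mathcal O)\simeq\prod_w\operatorname{gr}^w\mathcal O(Z).$$
*In particular $|-|$ preserves finite limits, and $|X|=X\times\mathbf A^1$ for a presheaf $X$ on $\mathcal C$.*

*Proof.* All three formulas are compatible with colimits in $Z$, so let $Z$ be representable. The first is then Lemma 2.9(2). The other two describe the fibres of the Rees algebra. ∎

Call a filtered prestack *cohesive* if it sends the following squares to pullbacks: they lie over a nil-square, they satisfy $F=F_1\times_{F_0}F_2$, and both maps $F_i\to F_0$ are termwise surjective on $\pi_0$.

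**Lemma 2.11.** *If $Z$ is cohesive, so is $|Z|$.*

*Proof.* Take a nil-square of $d$-truncated affinoids, with algebras $A=A_1\times_{A_0}A_2$, and take $t\in A$. Let $\mathcal K$ be the category of diagrams $F_1\to F_0\leftarrow F_2$ over $t^\bullet A_1\to t^\bullet A_0\leftarrow t^\bullet A_2$, with $F_i\in\mathrm{Fil}_d(S_i,t)$. It has finite colimits, so it is filtered.

The three projections $\mathcal K\to\mathrm{Fil}_d(S_i,t)$ have left adjoints, given by truncated base change and initial objects. So does the functor $\mathcal K\to\mathrm{Fil}_d(S,t)$ given by $\tau_{\ge0}(F_1\times_{F_0}F_2)$. All four functors are therefore cofinal.

Filtered colimits commute with pullbacks. By Proposition 2.10, it remains to map each object of $\mathcal K$ to one whose two arrows are surjective.

Let $\xi\in\pi_0F_0^w$ with $w\ge1$. Its image in $\mathfrak n_0$ lifts to $\mathfrak n_1$. By (2.3), for large $r$ there is a map $P_r\to F_0\times_{t^\bullet A_0}t^\bullet A_1$ whose first component sends $x$ to $\xi$. Replace $F_1$ by its coproduct with $\tau_{\le d}(P_r\otimes_{P_r^0}A_1)$, leaving $F_0$ unchanged. Then $\xi$ lifts to $F_1$. Since $\bigoplus_w\pi_0F^w_0$ is finitely generated, finitely many such steps make $F_1\to F_0$ surjective. Do the same for $F_2$. ∎

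## 3. Non-archimedean deformation to the normal bundle

### 3.1. The construction of the deformation

For a filtered affinoid $(S,F)$ we write $T=\operatorname{Sp}\operatorname{gr}^0F$.

**Definition 3.1.** Put
$$\mathcal D(S,F)=Y(S)\times_{Y(T)}X(T),\qquad D=|\mathcal D|.$$

There are evident maps $X\to\mathcal D\to Y$. By (2.1) and (2.2),
$$\mathcal D^{\rm gr}\simeq\operatorname{Spec}_X\operatorname{Sym}E,\tag{3.1}$$
with $E$ in weight $1$. The map $X^{\rm gr}\to\mathcal D^{\rm gr}$ is the zero section.

**Proposition 3.2.** *With the notation of §2.4, let $A_t=\operatorname{gr}^0\widehat F=A/t\times_{\bar A/t}\bar A$ and $S_t=\operatorname{Sp}A_t$. Then*
$$D(S,t)\simeq Y(S)\times_{Y(S_t)}X(S_t).$$
*The presheaf $D$ is a cohesive stack, it has a cotangent complex over $Y\times\mathbf A^1$, and it satisfies Theorem 1.2(1).*

*Proof.* By Lemma 2.9, $A_t$ is the filtered colimit of the $\operatorname{gr}^0F$ for $F\in\mathrm{Fil}_d(S,t)$. These algebras and $A_t$ are finite and $(d+1)$-truncated. They are therefore compact among connective $(d+1)$-truncated $A$-algebras, by the Hilbert basis theorem [HA, 7.2.4.31]. So the ind-object $\{\operatorname{gr}^0F\}$ is constant with value $A_t$, which gives the formula.

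Since $S\mapsto S_t$ commutes with étale base change, $D$ is a stack. The functor $(S,F)\mapsto T$ sends the squares used to define filtered cohesion to nil-squares. So $\mathcal D$ and $D$ are cohesive, by Lemmas 2.2 and 2.11.

We have $(A\oplus M)_t=A_t\oplus M/t$ and $M/t=\operatorname{RHom}_A(A/t,M[1])$. So the relative derivations at a point with component $x\in X(S_t)$ are
$$\operatorname{Map}_{A_t}(x^*\mathbb L_{X/Y},M/t)=\operatorname{Map}_A(x^*E\otimes_{A_t}A/t,\ M).$$
The corepresenting module is almost perfect and compatible with pullback.

If $t$ is invertible, then $A_t=\bar A$ and we obtain $Y^\wedge_X(S)$. If $t=0$, then $A_t=A\oplus\mathfrak n[1]$. By (2.1), $D_0(S)$ then classifies points $x\in X(S)$ with a map $x^*E\to\mathfrak n$. This is a map $x^*E\to A$ trivialized over $S_{\rm red}$, that is, a point of $\mathbf T^{\rm an}_{X/Y}[1]^\wedge$. ∎

**Remark 3.3.** This is the deformation of [An], although we do not use that fact. There it is defined as the quotient of a formal groupoid built from the curves with rings $R_p=k[z]\times_k\cdots\times_kk[z]$. By cohesion, the Čech nerve of $X\times\mathbf A^1\to D$ classifies points $y\in Y(S)$ with a lift to $X$ over
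$$A\times_{A_t}\cdots\times_{A_t}A=(A\otimes_{k[z]}R_p)\times_{\bar A\otimes_{k[z]}R_p}\bar A.$$
The proof of Lemma 2.2 only needs $g$ to be finite, so it applies to the right side. It identifies this nerve with that groupoid, completed along its unit.

### 3.2. The Hodge filtration

**Construction 3.4.** For $\sigma\colon(S,F)\to\mathcal D$, define filtered $F$-algebras
$$Q(\sigma)=\mathcal O\big((S,F)\times_{\mathcal D}X\big),\qquad Q_n(\sigma)=N_n\big(Q(\sigma)/F\big).$$
Here $N_n$ is formed in the category of filtered modules. Put $\mathcal X_0=X$ and, for $n\ge1$,
$$\mathcal X_n(S,F)=\{\sigma\in\mathcal D(S,F),\ Q_n(\sigma)\to F\text{ a map of }F\text{-algebras}\}.$$
Finally, put $X^{(n)}=|\mathcal X_n|$.

We check that $\mathcal X_n$ is a functor. By (3.1), $\sigma$ gives a point $x\in X(T)$ and a map $\operatorname{Sym}x^*E\to\operatorname{gr}F$. The graded prestack of $(S,F)\times_{\mathcal D}X$ is
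$$\operatorname{Spec}_T\big(\operatorname{gr}F\otimes_{\operatorname{Sym}x^*E}\mathcal O(T)\big).$$
By Lemma 2.6 and Proposition 2.7, this tensor product is $\operatorname{gr}Q(\sigma)$. Base change and Lemma 2.4(2) now give
$$\operatorname{gr}Q_n(\sigma)\simeq\operatorname{gr}F\otimes_{\operatorname{Sym}x^*E}\operatorname{Sym}^{\le n}x^*E.\tag{3.2}$$
So if $\sigma'$ is the restriction of $\sigma$ to $(S',F')$, the natural map $Q_n(\sigma)\otimes_FF'\to Q_n(\sigma')$ is a gr-equivalence. Hence $\mathcal X_n$ is a filtered prestack, and its fibre over $\sigma'$ is $\operatorname{Map}_F(Q_n(\sigma),F')$. This expression preserves limits in $F'$, so $\mathcal X_n$ is cohesive.

A lift of $\sigma$ to $X$ gives a map $Q(\sigma)\to F$. Together with the tower $\cdots\to Q_1\to Q_0=Q$, this defines
$$X=\mathcal X_0\to\mathcal X_1\to\cdots\to\mathcal D.$$
The sequence is natural in $f$. It commutes with base change in $Y$, because base change does not alter $(S,F)\times_{\mathcal D}X$.

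**Proposition 3.5.** *We have $\operatorname{colim}_nX^{(n)}\simeq D$ on $\mathcal C$, and Theorem 1.2(4) holds. The Hodge filtration is $\mathcal O(\mathcal D)$.*

*Proof.* By (3.2), $F\to Q_n(\sigma)$ is an equivalence on $\operatorname{gr}^w$ for $w\le n$. Hence $\mathcal X_n(S,F)=\mathcal D(S,F)$ as soon as $F$ has length $\le n$. So $\operatorname{colim}\mathcal X_n=\mathcal D$, and $|-|$ preserves colimits.

A $G^\natural$-algebra map $Q_n(\sigma)\to G^\natural$ is the same as a $\operatorname{gr}(G^\natural)$-algebra map $\operatorname{gr}Q_n(\sigma)\to G$. So (3.2) also gives
$$\mathcal X_n^{\rm gr}\simeq\operatorname{Spec}_X\operatorname{Sym}^{\le n}E.$$
By Lemma 2.6 and Proposition 2.7, $\operatorname{gr}^w\mathcal O(\mathcal D)=\Gamma(X,\operatorname{Sym}^wE)$, and $\operatorname{gr}\mathcal O(\mathcal X_n)$ is the part of weight $\le n$. Completeness gives $\mathcal O(\mathcal X_n)=\mathcal O(\mathcal D)^{\le n}$. Now apply Proposition 2.10. ∎

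### 3.3. Deformation theory of the neighbourhoods

Fix $n\ge1$ and put $W=X^{(n)}$. It is cohesive by Lemma 2.11. For a point of $W(S)$, let $\operatorname{Der}(S,M)$ be the space of derivations of $W$ over $D$ with values in a connective bounded coherent module $M$.

**Lemma 3.6.** *If $S$ is reduced, then $W(S)=D(S)$ and*
$$\operatorname{Der}(S,M)\simeq\operatorname{colim}_m\operatorname{Map}(K_m,M)$$
*for a tower of almost perfect modules $K_m$. The tower is compatible with pullback between reduced affinoids.*

*Proof.* Let $A=\mathcal O(S)$. Here $\widehat F=A$, so the trivial filtration is final in $\mathrm{Fil}(S,t)$. This gives the first claim, and it represents our point by some $\sigma\in\mathcal D(S,A)$.

Let $M_m\subset t^\bullet M$ consist of the terms in positions $\le m$. We claim that the algebras $A\oplus M_m$ are cofinal in $\mathrm{Fil}(S[M],t)$.

Let $F$ be an object of that category. Its maps to $A\oplus M_m$ are the lifts of $F\to A\oplus t^\bullet M$. These are the null-homotopies of a map
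$$L:=\mathbb L_{F/(A\oplus M)}\otimes_FA\longrightarrow t^\bullet M/M_m.$$
The algebra $\operatorname{Rees}(F)$ is finite over $(A\oplus M)[z]$, so $\operatorname{Rees}(L)$ is connective and almost perfect over $A[z]$. Hence each $\tau_{\le d}L$ has finite length. The target vanishes in positions $\le m$, and it is $d$-truncated if $M$ is. So for large $m$ the space of all maps from $L$ to the target is contractible. This proves the claim.

It follows that
$$\operatorname{Der}(S,M)=\operatorname{colim}_m\operatorname{Map}_A(Q_n(\sigma),A\oplus M_m)=\operatorname{colim}_m\operatorname{Map}_A(K,M_m),$$
where $K=\mathbb L_{Q_n(\sigma)/A}\otimes_{Q_n(\sigma)}A$.

By (3.2), $\operatorname{gr}Q_n(\sigma)$ is almost perfect in each weight. It is therefore built from $A$ by attaching an almost perfect module of cells in each weight $w=1,2,\dots$ in turn. So each $\operatorname{gr}^wK$ is almost perfect. It commutes with pullback, again by (3.2).

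Finally, $M_m$ is an iterated extension of copies of $M$ concentrated in a single position $w\le m$. Maps from $K$ to such a copy are maps $\operatorname{gr}^wK\to M$. Thus $M\mapsto\operatorname{Map}(K,M_m)$ is corepresented by an iterated extension $K_m$ of $\operatorname{gr}^0K,\dots,\operatorname{gr}^mK$. ∎

**Proposition 3.7.** *The presheaf $W$ is a stack, and $W\to D$ admits a deformation theory.*

*Proof.* Cohesion gives $\operatorname{Der}(S,M)\simeq\Omega\operatorname{Der}(S,M[1])$. So $\operatorname{Der}(S,-)$ extends to an exact functor on $\mathrm{Coh}^b(S)$, and it is corepresented by a pro-object $L_S$.

For $g\colon S'\to S$ we must show that
$$\operatorname{Map}(g^*L_S,M')\to\operatorname{Der}(S',M')$$
is an equivalence for all $M'\in\mathrm{Coh}^b(S')$. For $S_{\rm red}\to S$ this is cohesion, applied to $A\oplus M'=A\times_{\bar A}(\bar A\oplus M')$. In general, modules pushed forward from $S'_{\rm red}$ generate $\mathrm{Coh}^b(S')$ under extensions. So we may replace $g$ by $g_{\rm red}$, and Lemma 3.6 applies.

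For descent, fix $S\to D$. For $S'\in\mathcal C$ finite over $S$, let $\Lambda_{S'}$ send an affinoid $U$, étale over $S$, to the space of lifts of $U\times_SS'\to D$ to $W$. Since $D$ is a stack, it suffices to show that $\Lambda_S$ is a hypersheaf.

We have $\Lambda_{S_{\rm red}}=*$. Factor $S_{\rm red}\to S$ into square-zero extensions $S'\to S''$ by modules $M$ on $S_{\rm red}$. Cohesion gives
$$\Lambda_{S''}=\Lambda_{S'}\times_{\Lambda_{S'[M[1]]}}\Lambda_{S'},\qquad\Lambda_{S'[M[1]]}=\Lambda_{S'}\times\Lambda_{S_{\rm red}[M[1]]}.$$
By Lemma 3.6, the last factor is $\Omega^\infty$ of the presheaf of spectra
$$U\mapsto\operatorname{colim}_m\operatorname{RHom}(K_m|_U,M[1]|_U).$$
Its homotopy presheaves are filtered colimits of coherent sheaves. By (P1) they are acyclic for affinoid hypercovers, so this presheaf is a hypersheaf. Induction finishes the proof. ∎

### 3.4. The case of closed immersions

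Let $f$ be a closed immersion of affinoids. Put $B=\mathcal O(Y)$, $C=\mathcal O(X)$ and $H=H(C/B)$. Here $E$ is connective. By Lemma 2.4(1), the terms of $H^{\le n}$ are connective and almost perfect over $B$.

**Proposition 3.8.** *The algebra $\mathcal O(\mathcal D)$ is the completion of $H$, and $X^{(n)}\simeq\operatorname{Sp}\operatorname{Rees}(H^{\le n})$ over $Y\times\mathbf A^1$. Moreover, Theorem 1.2(5) holds.*

*Proof.* By (P2), a point $\sigma\in\mathcal D(S,F)$ is a map $S\to Y$ with a $B$-algebra map $H\to F$. A lift to $X$ is an extension along $H\to C$. So Lemma 2.6 and Proposition 2.7 show that
$$H\to\mathcal O(\mathcal D)\qquad\text{and}\qquad F\otimes_HC\to Q(\sigma)$$
are gr-equivalences. The first gives the first claim. The second shows that $F\otimes_HN_n(C/H)\to Q_n(\sigma)$ is a gr-equivalence.

By Lemma 2.4(2), $\operatorname{gr}N_n(C/H)$ is the quotient $\operatorname{Sym}^{\le n}E$ of $\operatorname{gr}H$. Hence the completion of $N_n(C/H)$ is $H^{\le n}$. So $\mathcal X_n(S,F)$ classifies maps $S\to Y$ with a $B$-algebra map $H^{\le n}\to F$. Proposition 2.10 and Lemma 2.9(2) give the formula for $X^{(n)}$.

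Let $J=\operatorname{fib}(H\to H^{\le n})$ and $L=\mathbb L_{H^{\le n}/H}$. The graded module $\operatorname{gr}J$ starts in weight $n+1$, with $\operatorname{Sym}^{n+1}E$. Its higher symmetric powers start in larger weights. So the map
$$H\otimes_{\operatorname{Sym}_HJ}H\to H^{\le n},$$
whose source is obtained from $H$ by killing $J$ freely, is an equivalence on $\operatorname{gr}^w$ for $w\le n+1$. Consequently
$$L^{\le n+1}\simeq J^{\le n+1}[1]=(\operatorname{Sym}^{n+1}E)(n+1)[1].$$

The projection $L\to L^{\le n+1}$ defines a square-zero extension $H'$ of the $H$-algebra $H^{\le n}$. On fibres over $H^{\le n}$, the map $H\to H'$ is the projection $J\to J^{\le n+1}$. Hence $H'=H^{\le n+1}$. Applying $\operatorname{Sp}\operatorname{Rees}$ and (P2) gives the asserted square-zero extension.

For $j\ge n$, define the $j$-th step of the filtration to be the fibre of
$$\mathbb L_{X^{(n)}/Y}\to\mathbb L_{X^{(n)}/Y\times\mathbf A^1}\to\operatorname{Rees}(L^{\le j}).$$
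The $n$-th step is the whole module, and the $n$-th graded piece is $(\operatorname{Sym}^{n+1}E)[1]$.

All these constructions are natural and commute with base change in $B$. So they apply to any closed immersion of derived analytic spaces. ∎

For derived rings, the $I$-adic filtration is by definition the extension, by sifted colimits, of the filtration by powers on the pairs $(k[x_1,\dots,x_r,y_1,\dots,y_s],(x))$; see [Bh1].

**Corollary 3.9.** *Theorem 1.2(6) holds. If $B$ and $C$ are discrete and $f$ is a locally complete intersection, the filtration is given by the ordinary powers of $I$.*

*Proof.* By Lemma 2.4(2), $H$ is the filtration by powers on those pairs. It commutes with sifted colimits, so it is the $I$-adic filtration.

Explicitly, if $C=B\otimes_{k[x_1,\dots,x_r]}k$, then $H^w=B\otimes_{k[x]}(x)^w$. A locally complete intersection has this form locally on $\operatorname{Spec}B$. If $B$ and $C$ are discrete, then $B/H^w$ is an iterated extension of free $C$-modules. It is therefore discrete and equal to $B/I^w$, so $H^w=I^w$.

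Finally, $Y^\wedge_X$ does not change if we replace $X$ by the derived zero locus of generators of $\ker(\pi_0B\to\pi_0C)$. Proposition 3.8 then gives
$$\Gamma(Y^\wedge_X,\mathcal O)=\lim_wB\otimes_{k[x]}k[x]/(x)^w=B^\wedge_I.\qquad∎$$

### 3.5. Derived de Rham cohomology

We now say what it means to equip $\operatorname{Sym}(E)^\wedge$ with the de Rham differential.

**Definition 3.10.** A *Hodge-completed analytic derived de Rham complex* is a contravariant functor $f\mapsto\mathrm{dR}^{\rm an}_{X/Y}$, with values in complete filtered $\Gamma(Y,\mathcal O)$-algebras, together with:

- a natural multiplicative, $\Gamma(Y,\mathcal O)$-linear identification $\operatorname{gr}^w\mathrm{dR}^{\rm an}_{X/Y}\simeq\Gamma(X,\operatorname{Sym}^wE)$;
- for $X$ and $Y$ affinoid, a natural identification of $\operatorname{gr}^1$ of the induced map $H(\mathcal O(X)/\mathcal O(Y))\to\mathrm{dR}^{\rm an}_{X/Y}$ with the shifted canonical map from the algebraic to the analytic cotangent complex.

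The second condition says that the first differential $\mathcal O_X\to\mathbb L_{X/Y}$ is the universal derivation.

**Theorem 3.11.** *The Hodge-filtered algebra $\Gamma(Y^\wedge_X,\mathcal O)$ is such a complex. Every such complex is naturally equivalent to it as a filtered algebra.*

*Proof.* The graded pieces of $\mathcal O(\mathcal D)$ were computed in Proposition 3.5. For $X$ and $Y$ affinoid, the map $H\to\mathcal O(\mathcal D)$ comes from the maps $\mathcal D(S,F)\to\operatorname{Map}(H,F)$. On graded affinoids these send an analytic derivation to its underlying algebraic derivation. This is the second condition.

Now let $\mathrm{dR}^{\rm an}$ be any such complex. For a filtered affinoid $(S,F)$, the map $H(\mathcal O(T)/\mathcal O(S))\to\mathrm{dR}^{\rm an}_{T/S}$ is a gr-equivalence, by (P2) and Lemma 2.4(1). So the counit $H(\mathcal O(T)/\mathcal O(S))\to F$ extends uniquely to $\mathrm{dR}^{\rm an}_{T/S}$.

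A point of $\mathcal D(S,F)$ is a map of arrows from $T\to S$ to $f$. It therefore gives a composite $\mathrm{dR}^{\rm an}_{X/Y}\to\mathrm{dR}^{\rm an}_{T/S}\to F$. In the limit we obtain a natural map of complete filtered algebras
$$\mathrm{dR}^{\rm an}_{X/Y}\to\mathcal O(\mathcal D).$$

On $\operatorname{gr}$, the composite is $\Gamma(X,\operatorname{Sym}E)\to\operatorname{Sym}(\mathbb L_{T/S}[-1])\to\operatorname{gr}F$. By the proof of Lemma 2.4(1), the second arrow is given by the derivation $\operatorname{gr}^0F\to\operatorname{gr}^0((\operatorname{gr}F)^\natural)$. The same derivation defines the point of $\operatorname{Spec}_X\operatorname{Sym}E$ in (3.1). So our map induces on $\operatorname{gr}$ the equivalence of Proposition 2.7. By completeness it is an equivalence. ∎

**Remark 3.12.** Definition 3.10 gives the expected object. Let $P\to P'$ be a smooth map of ordinary affinoids. A complete filtered algebra with graded pieces $\Omega^w_{P/P'}[-w]$ is a commutative differential graded algebra. The algebraic de Rham complex surjects onto it, so its differential is the usual one.

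For any map of affinoids $X\to Y$, choose compatible closed immersions into a projection of polydiscs $P\to P'$. Then $\mathrm{dR}^{\rm an}_{X/Y}$ is the completion of
$$H(\mathcal O(X)/\mathcal O(Y))\otimes_{H(\mathcal O(P)/\mathcal O(P'))}\Omega^\bullet_{P/P'}.$$
This is checked on $\operatorname{gr}$, using transitivity and (P2).

*Proof of Theorems 1.1 and 1.2.* Theorem 1.1 follows from Theorem 3.11. In Theorem 1.2, assertion (1) is Proposition 3.2, and (2) holds by Construction 2.8. For (3), the colimit is computed in Proposition 3.5. By (P3) and Propositions 3.2 and 3.7, every term of the sequence has a deformation theory over $Y\times\mathbf A^1$, so every morphism has one by transitivity. Assertions (4), (5) and (6) are Proposition 3.5, Proposition 3.8 and Corollary 3.9. ∎
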